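\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\La}{\Lambda}

\title[]{A Short Proof of Sharp Decay for an Electroconvection Model in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abdo and Ignatova proved that solutions of an electroconvection model in the plane obey the $L^2$ decay bounds of the uncoupled linear equations, and approach the linear solutions at a faster rate. We give a short proof of both statements. It rests on the fact that the electric force, like the inertial term, is one derivative of a quantity controlled by the energy and its dissipation. No weighted estimates and no decay of derivatives are needed. For the distance to the linear solutions, the proof gives better rates under fewer assumptions.
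\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This note concerns the system
\begin{gather}
\pa_t q + u\cdot\na q + \La q = 0, \label{eq1}\\
\pa_t u + u\cdot\na u + \na p - \Delta u = -qRq, \label{eq2}\\
\na\cdot u = 0, \label{eq3}
\end{gather}
posed in $\R^2$ with initial conditions
\begin{equation}\label{eq4}
q(\cdot,0)=q_0, \qquad u(\cdot,0)=u_0,
\end{equation}
where $\La=(-\Delta)^{\frac12}$ and $R=\na\La^{-1}$. The unknowns $q$, $u$ and $p$ are the charge density, velocity and pressure of a thin liquid film. Constantin, Elgindi, Ignatova and Vicol \cite{CEIV} proved global regularity for the model in bounded domains. Its long time dynamics were studied on the torus in \cite{AI1} and in bounded domains in \cite{AI3}, and a magnetically forced version is treated in \cite{AGL}.

In the whole plane, Abdo and Ignatova \cite{AI2} proved that
\[
\|q\|_{L^2}=O(t^{-1}), \qquad \|u\|_{L^2}=O(t^{-\frac12})
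\]
when $u_0\in H^1\cap L^1$ and $q_0\in L^4\cap L^1$. They also compared the solution with $Q(t)=e^{-t\La}q_0$ and $U(t)=e^{t\Delta}u_0$, and obtained
\begin{equation}\label{old}
\|q-Q\|_{L^2}=O(t^{-\frac74}), \qquad \|u-U\|_{L^2}=O(t^{-\frac34})
\end{equation}
under the further assumptions
\begin{equation}\label{extra}
q_0\in H^1, \qquad |x|q_0\in L^2, \qquad \na q_0,\ \na u_0,\ |\xi|\widehat{q_0},\ |\xi|\widehat{u_0}\in L^1 .
\end{equation}
Their argument, the only earlier one we know of, is based on Schonbek's Fourier splitting method \cite{S}, which is applied three times in succession for the velocity alone. It passes through the decay of $q$ in $L^4$, the decay of $\na u$ and $\na q$, and a bound for $\||x|q\|_{L^2}$ that relies on Calder\'on's commutator theorem.

We prove the same decay of $q$ and $u$ in Theorem~\ref{decay}. In Theorem~\ref{compare} we read off from that proof the bounds
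\[
\|q-Q\|_{L^2}=O(t^{-2}), \qquad \|u-U\|_{L^2}=O(t^{-1}\log t),
\]
which imply \eqref{old} and require none of the assumptions \eqref{extra}. The second rate is the one found by Wiegner \cite{W} for the unforced planar Navier-Stokes equations when $\|U\|_{L^2}=O(t^{-\frac12})$.

Two observations shorten the proof. The first is the inequality
\[
|\widehat{qRq}(\xi)|\le \tfrac12|\xi|\,\|\La^{-\frac12}q\|_{L^2}^2,
\]
together with its $L^2$ counterpart (Lemma~\ref{force}). In \cite{AI2} the factor $|\xi|$ costs a moment of $q$. Here it costs only the electrostatic part of the nonincreasing energy
\[
E=\|u\|_{L^2}^2+\|\La^{-\frac12}q\|_{L^2}^2 .
\]
Duhamel's formula then bounds $u-U$ in terms of the time average of $E$. The second observation is that this average can be estimated directly. The $\dot H^{-1}$ energy inequality for $u-U$ is linear, with an integrable coefficient, and it leads to $\int_0^tE\,ds=O(\log t)$ with no iteration. Altogether we use one Fourier splitting, one Gronwall inequality and one Duhamel estimate. The auxiliary $H^1$ and $H^2$ decay bounds of \cite{AI2} are not needed, and we do not reprove them.

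The ingredients have precedents. The energy identity and the pointwise bound for $\widehat q-\widehat Q$ appear in \cite{AI2}, and our estimate of $q-Q$ modifies the one given there, which is in the tradition of \cite{CW,S,W}. The cancellation in Lemma~\ref{force} comes from the oddness of the symbol of $R$. It is the one used by Resnick \cite{R} and Marchand \cite{M} to construct weak solutions of the SQG equation; see Isett and Ma \cite{IM} for the divergence form of that nonlinearity. Energy estimates in negative Sobolev spaces are an established route to decay, developed by Guo and Wang \cite{GW}. For the planar Navier-Stokes equations, Brandolese, Pageard and Perusato \cite{BPP} split Duhamel's integral at $t/2$ and bound $u-U$ by a time average. We do the same, with the energy identity in place of their decay estimate for $\na u$.

Section~\ref{s2} contains all the estimates and the proof of decay. Section~\ref{s3} draws the consequences for $q-Q$ and $u-U$ and discusses sharpness. The Appendix checks that the energy identities hold at the regularity we assume.

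\section{Decay of Solutions}\label{s2}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\R^2)$, $\PP$ for the Leray projector, and $\widehat f(\xi)=\int f(x)e^{-i\xi\cdot x}dx$. The letter $C$ denotes universal constants, and $K$ denotes constants that depend only on the $L^1$ and $L^2$ norms of $q_0$ and $u_0$.

By a solution we mean a strong solution in the sense of \cite{AI2}, that is, a distributional solution of \eqref{eq1}--\eqref{eq4} such that
\begin{equation}\label{class}
u\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2), \qquad q\in L^\infty(0,T;L^2\cap L^4)\cap L^2(0,T;H^{\frac12})
\end{equation}
for every $T>0$. For the data below there is exactly one such solution \cite[Appendix]{AI2}. Our proofs use only the equations and \eqref{class}.

\begin{thm}\label{decay}
Suppose that $q_0\in L^4\cap L^1$, $u_0\in H^1\cap L^1$ and $\na\cdot u_0=0$. Then, for every $t\ge0$, the solution of \eqref{eq1}--\eqref{eq4} satisfies
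\begin{equation}\label{qdecay}
\|q(t)\|^2\le \frac{K}{(1+t)^2}
\end{equation}
and
\begin{equation}\label{udecay}
\|u(t)\|^2\le \frac{K}{1+t}.
\end{equation}
\end{thm}

The two nonlinear terms in the velocity equation are handled together by the next lemma.

\begin{lem}\label{force}
Let $u\in H^1$ be divergence-free, let $q\in L^2\cap \dot H^{-\frac12}$, and set
\[
F=\La^{-1}\PP(u\cdot\na u+qRq).
\]
Then
\begin{equation}\label{Finf}
\|\widehat F\|_{L^\infty}\le \|u\|^2+\|\La^{-\frac12}q\|^2
\end{equation}
and
\begin{equation}\label{Ftwo}
\|F\|\le C\left(\|u\|\|\na u\|+\|q\|^2\right).
\end{equation}
\end{lem}

\textbf{Proof:} We write $\widehat{qRq}$ as a convolution and symmetrize under $\eta\mapsto\xi-\eta$:
\[
\widehat{qRq}(\xi)=\frac{i}{2(2\pi)^2}\int_{\R^2}\left(\frac{\eta}{|\eta|}+\frac{\xi-\eta}{|\xi-\eta|}\right)\widehat q(\eta)\,\widehat q(\xi-\eta)\,d\eta .
\]
For nonzero $a,b\in\R^2$,
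\[
|a||b|\left|\frac a{|a|}+\frac b{|b|}\right|^2=2|a||b|+2a\cdot b\le|a+b|^2 ,
\]
so the vector in parentheses has length at most $|\xi||\eta|^{-\frac12}|\xi-\eta|^{-\frac12}$. Define $w$ by $\widehat w(\eta)=|\eta|^{-\frac12}|\widehat q(\eta)|$. Then $|\widehat{qRq}|\le\frac12|\xi|\,\widehat{w^2}$. Since $u\cdot\na u=\na\cdot(u\otimes u)$ and the symbol of $\PP$ is an orthogonal projection,
\[
|\widehat F|\le|\widehat{u\otimes u}|+\tfrac12\,\widehat{w^2}.
\]
The right side is at most $\|u\|^2+\|w\|^2$, and $\|w\|=\|\La^{-\frac12}q\|$. This is \eqref{Finf}. By Plancherel's theorem and the Sobolev embedding $\dot H^{\frac12}\subset L^4$,
\[
\|F\|\le\|u\|_{L^4}^2+\|w\|_{L^4}^2\le C\left(\|\La^{\frac12}u\|^2+\|\La^{\frac12}w\|^2\right).
\]
Now \eqref{Ftwo} follows from $\|\La^{\frac12}u\|^2\le\|u\|\|\na u\|$ and $\|\La^{\frac12}w\|=\|q\|$. \qed

\medskip

\textbf{Proof of Theorem~\ref{decay}:} We set
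\[
Q=e^{-t\La}q_0,\qquad U=e^{t\Delta}u_0,\qquad \zeta=q-Q,\qquad v=u-U,
\]
and obtain the decay of $q$ and $u$ by estimating $\zeta$ and $v$.

\smallskip
\textit{\textbf{Step 1} (The energy and the linear solutions).}
Let
\[
E=\|u\|^2+\|\La^{-\frac12}q\|^2, \qquad D=\|\na u\|^2+\|q\|^2 .
\]
When \eqref{eq1} is tested with $\La^{-1}q$ and \eqref{eq2} with $u$, the coupling terms cancel, because $(u\cdot\na q,\La^{-1}q)=-(qRq,u)$. Thus
\begin{equation}\label{energy}
E(t)+2\int_s^tD\,d\tau=E(s), \qquad 0\le s\le t .
\end{equation}
Testing \eqref{eq1} with $q$ shows that $\|q(t)\|\le\|q_0\|$. Since $\widehat{q_0}$ and $\widehat{u_0}$ belong to $L^2\cap L^\infty$, Plancherel's theorem and Fourier inversion give $E(0)\le K$ and
\begin{equation}\label{linear}
\|Q(t)\|^2\le\frac K{(1+t)^2}, \qquad \|U(t)\|^2\le\frac K{1+t}, \qquad \|\na Q(t)\|_{L^\infty}\le\frac K{t^3}.
\end{equation}
In particular $\|q\|$, $\|u\|$, $\|\zeta\|$ and $\|v\|$ are bounded by $K$ at all times, so their decay needs to be checked only for $t\ge1$.

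\smallskip
\textit{\textbf{Step 2} (The difference $q-Q$).}
Let $I(t)=\int_0^t\|u\|\|q\|\,ds$. Duhamel's formula for $\pa_t\zeta+\La\zeta=-\na\cdot(uq)$, $\zeta(0)=0$, gives
\begin{equation}\label{zetahat}
|\widehat\zeta(\xi,t)|\le|\xi|\int_0^t\|uq\|_{L^1}\,ds\le|\xi|\,I(t).
\end{equation}
We also have $\pa_t\zeta+u\cdot\na\zeta+\La\zeta=-u\cdot\na Q$. Testing with $\zeta$ and using \eqref{linear}, we find for $t>0$
\begin{equation}\label{zetaenergy}
\frac12\frac d{dt}\|\zeta\|^2+\|\La^{\frac12}\zeta\|^2\le\|u\|\|\na Q\|_{L^\infty}\|\zeta\|\le\frac1t\|\zeta\|^2+\frac K{t^5}.
\end{equation}
We split the frequencies at $|\xi|=4/t$ and apply \eqref{zetahat}:
\[
\|\La^{\frac12}\zeta\|^2\ge\frac4t\left(\|\zeta\|^2-\frac1{(2\pi)^2}\int_{|\xi|\le4/t}|\widehat\zeta|^2\,d\xi\right)\ge\frac4t\|\zeta\|^2-\frac{CI(t)^2}{t^5}.
\]
The last two inequalities combine to $\frac d{dt}\left(t^6\|\zeta\|^2\right)\le Kt\left(1+I(t)^2\right)$. As $I$ is nondecreasing and $\|\zeta\|$ is bounded near $t=0$, integration yields
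\begin{equation}\label{zeta}
\|\zeta(t)\|\le\frac{K(1+I(t))}{t^2}, \qquad t>0 .
\end{equation}

\smallskip
\textit{\textbf{Step 3} (Decay of the charge density).}
By \eqref{energy} and the Cauchy-Schwarz inequality, $I(t)\le K\sqrt t$. Hence $\|\zeta(t)\|\le Kt^{-\frac32}$ for $t\ge1$, and \eqref{qdecay} follows from \eqref{linear}. Moreover, \eqref{zetahat} shows that $|\widehat q(\xi,t)|\le\|q_0\|_{L^1}+K|\xi|\sqrt t\le K$ when $|\xi|\le(1+t)^{-1}$. Therefore
\begin{equation}\label{electric}
\|\La^{-\frac12}q(t)\|^2\le K\int_{|\xi|\le(1+t)^{-1}}\frac{d\xi}{|\xi|}+(1+t)\|q(t)\|^2\le\frac K{1+t}.
\end{equation}

\smallskip
\textit{\textbf{Step 4} (The time integral of the energy).}
Let $F(t)$ be as in Lemma~\ref{force}, so that
\begin{equation}\label{F}
\|\widehat F\|_{L^\infty}\le E, \qquad \|F\|^2\le C\left(\|u\|^2+\|q\|^2\right)D .
\end{equation}
Since $\pa_tv-\Delta v=-\La F$ and $v(0)=0$, we have
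\begin{equation}\label{duhamel}
v=\La z, \qquad z(t)=-\int_0^te^{(t-s)\Delta}F(s)\,ds .
\end{equation}
The function $z$ solves the heat equation with zero initial value and source $-F\in L^2(0,\infty;L^2)$, and $\|\na z\|=\|v\|$. By \eqref{F} and Young's inequality,
\[
\frac d{dt}\|z\|^2+2\|v\|^2=-2(F,z)\le\frac12\left(\|u\|^2+\|q\|^2\right)+CD\|z\|^2 .
\]
We insert $2\|v\|^2\ge\|u\|^2-2\|U\|^2$ and use \eqref{linear} and \eqref{qdecay}, which gives
\[
\frac d{dt}\|z\|^2+\frac12\|u\|^2\le\frac K{1+t}+CD\|z\|^2 .
\]
Because $\int_0^\infty D\,dt\le E(0)$, Gronwall's inequality yields $\int_0^t\|u\|^2ds\le Ke^{CE(0)}\log(1+t)$. Adding the time integral of \eqref{electric}, we conclude that
\begin{equation}\label{average}
\int_0^tE\,ds\le K\log(1+t).
\end{equation}

\smallskip
\textit{\textbf{Step 5} (The difference $u-U$ and decay of the velocity).}
Let $t\ge1$ and $\ell=t^{-1}\log(1+t)$. Write $v(t)=v_1+v_2$, where $v_1$ and $v_2$ are the contributions of $0<s<t/2$ and $t/2<s<t$ in \eqref{duhamel}. By \eqref{F} and \eqref{average},
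\[
|\widehat{v_1}(\xi)|\le|\xi|e^{-t|\xi|^2/2}\int_0^tE\,ds, \qquad\text{so}\qquad \|v_1\|\le\frac Ct\int_0^tE\,ds\le K\ell .
\]
For $v_2$ we apply the Cauchy-Schwarz inequality in $s$ at each frequency. Using $\int_0^\infty|\xi|^2e^{-2s|\xi|^2}ds=\frac12$ and then \eqref{F}, we get
\[
\|v_2\|^2\le\frac12\int_{t/2}^t\|F\|^2ds\le C\sup_{[t/2,\,t]}\left(\|u\|^2+\|q\|^2\right)\int_{t/2}^tD\,ds .
\]
Since $E$ is nonincreasing, \eqref{average} implies $E(t/2)\le K\ell$. By \eqref{energy} and \eqref{qdecay}, the supremum and the last integral are then each at most $K\ell$. Thus $\|v_2\|\le K\ell$, and
\begin{equation}\label{v}
\|v(t)\|\le\frac{K\log(1+t)}t, \qquad t\ge1 .
\end{equation}
Together with the bound for $U$ in \eqref{linear}, this proves \eqref{udecay}. \qed

\section{Comparison with the Linear Solutions}\label{s3}

The estimates above already show that $(Q,U)$ approximates $(q,u)$ to higher order.

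\begin{thm}\label{compare}
Under the assumptions of Theorem~\ref{decay}, for every $t\ge0$,
\begin{equation}\label{qQ}
\|q(t)-Q(t)\|^2\le\frac K{(1+t)^4}
\end{equation}
and
\begin{equation}\label{uU}
\|u(t)-U(t)\|^2\le\frac{K\log^2(2+t)}{(1+t)^2}.
\end{equation}
In particular, the left sides are at most $K(1+t)^{-\frac72}$ and $K(1+t)^{-\frac32}$ respectively, which are the bounds of \cite[Section 3]{AI2}.
\end{thm}

\textbf{Proof:} By Step 1 we may assume that $t\ge1$, and then \eqref{uU} follows from \eqref{v}. Theorem~\ref{decay} gives $I(t)\le K\int_0^\infty(1+s)^{-\frac32}ds\le K$, so \eqref{qQ} follows from \eqref{zeta}. \qed

\begin{cor}\label{limits}
Under the same assumptions,
\[
\lim_{t\to\infty}t^2\|q(t)\|^2=\frac1{8\pi}\left(\int_{\R^2}q_0\,dx\right)^2, \qquad \lim_{t\to\infty}t\|u(t)\|^2=0 .
\]
\end{cor}

\textbf{Proof:} Theorem~\ref{compare} allows us to replace $q$ and $u$ by $Q$ and $U$. After a change of variables,
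\[
t^2\|Q\|^2=\int_{\R^2}e^{-2|\xi|}|\widehat{q_0}(\xi/t)|^2\frac{d\xi}{(2\pi)^2}, \qquad
t\|U\|^2=\int_{\R^2}e^{-2|\xi|^2}|\widehat{u_0}(\xi/\sqrt t)|^2\frac{d\xi}{(2\pi)^2}.
\]
Both Fourier transforms are bounded and continuous, and $\xi\cdot\widehat{u_0}(\xi)=0$ forces $\widehat{u_0}(0)=0$. Dominated convergence gives the two limits. \qed

\begin{rem}
The rate \eqref{qdecay} is therefore attained whenever the total charge is nonzero. The rate \eqref{udecay} is sharp in the weaker sense that its exponent cannot be raised. Indeed, for $0<\delta<1$ let $\widehat{u_0}(\xi)=i\xi^\perp|\xi|^{\delta-1}e^{-|\xi|^2}$. For $j\le0$ the dyadic piece of $u_0$ at frequency $2^j$ has $L^1$ norm $O(2^{j\delta})$, and the rest is a Schwartz function, so $u_0\in H^1\cap L^1$. Here $\|U(t)\|^2=c_\delta(1+t)^{-1-\delta}$ with $c_\delta>0$, and \eqref{uU} shows that $\|u(t)\|/\|U(t)\|\to1$.
\end{rem}

\section{Appendix: Validity of the Energy Identities}

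We verify, by standard arguments, that the tests made in Steps 1 and 2 are legitimate in the class \eqref{class}. In that class $uq$ and $u\otimes u$ lie in $L^\infty(0,T;L^1\cap L^2)$, and $qRq$ lies in $L^\infty(0,T;L^{\frac43})$. Hence $\pa_tq$ and $\pa_tu$ lie in $L^\infty(0,T;H^{-1})$, the functions $q$ and $u$ are weakly continuous in $L^2$, and Duhamel's formula holds. In particular, \eqref{zetahat} is available before any energy identity is known.

\smallskip
\textit{The identity \eqref{energy}.} We use the following fact \cite[Chapter III, Lemma 1.2]{T}: if $\sigma>0$, $f\in L^2(0,T;H^\sigma)$ and $\pa_tf\in L^2(0,T;H^{-\sigma})$, then $f\in C([0,T];L^2)$ and $\frac d{dt}\|f\|^2=2\langle\pa_tf,f\rangle$ in the sense of distributions. With $f=u$ and $\sigma=1$ it gives
\[
\frac12\frac d{dt}\|u\|^2+\|\na u\|^2=-(qRq,u).
\]
By \eqref{zetahat}, $\widehat q$ is bounded for $|\xi|\le1$ and $t\le T$. Thus $f=\La^{-\frac12}q$ belongs to $L^\infty(0,T;H^{\frac12})$, while $\pa_tf=-\La^{\frac12}\left(q+R\cdot(uq)\right)$ belongs to $L^\infty(0,T;H^{-\frac12})$. With $\sigma=\frac12$ we obtain
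\[
\frac12\frac d{dt}\|\La^{-\frac12}q\|^2+\|q\|^2=(uq,Rq).
\]
The sum of these two identities is \eqref{energy}.

\smallskip
\textit{The $L^2$ identities for $q$ and $\zeta$.} Let $(f,g)=(q,0)$ on $[0,T]$, or let $(f,g)=(\zeta,-u\cdot\na Q)$ on $[\tau,T]$ with $\tau>0$. In both cases $f\in L^\infty_t(L^2\cap L^4)\cap L^2_tH^{\frac12}$, $g\in L^\infty_tL^2$, and $\pa_tf+u\cdot\na f+\La f=g$. For a standard mollifier $\phi_\epsilon$, the function $f_\epsilon=\phi_\epsilon*f$ satisfies
\[
\frac12\frac d{dt}\|f_\epsilon\|^2+\|\La^{\frac12}f_\epsilon\|^2=(\phi_\epsilon*g+r_\epsilon,f_\epsilon),
\]
where $r_\epsilon=u\cdot\na f_\epsilon-\phi_\epsilon*\na\cdot(uf)$ is the Friedrichs commutator, as in \cite{DL}. Explicitly,
\[
r_\epsilon(x)=\int_{\R^2}\na\phi_\epsilon(y)\cdot\left(u(x)-u(x-y)\right)f(x-y)\,dy ,
\]
so $\|r_\epsilon\|\le C\|\na u\|_{L^4}\|f\|_{L^4}$ by Minkowski's inequality. At any time when $u\in H^2$, we have $r_\epsilon\to0$ in $L^2$ if $f\in C_c^\infty$, and hence by density if $f\in L^4$. Since $\na u\in L^2_tL^4$, dominated convergence gives $r_\epsilon\to0$ in $L^2_tL^2$. Integrating between any two times and letting $\epsilon\to0$, we arrive at the integrated form of
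\[
\frac12\frac d{dt}\|f\|^2+\|\La^{\frac12}f\|^2=(g,f).
\]
This justifies both $\|q(t)\|\le\|q_0\|$ and \eqref{zetaenergy}.

\end{document}
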